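\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assm}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}

\title{A linear proof of the stability of simple waves\\ for 1+1 dimensional quasilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Abbrescia and Wong: for a class of variational quasilinear wave equations in one space dimension, simple traveling waves, which need not be small, are globally stable under $C^2$ perturbations of moderate decrease. First we write down Riemann invariants that are regular at the traveling waves. In dynamical double null coordinates they give the gradient of the solution in closed form. What remains is a linear system for two entries of the Jacobian of the coordinate change. Its coefficients are all as small as the perturbation, so a Neumann series solves it. Lipschitz dependence on the data is read off from the same formulas.
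\end{abstract}

\section{Introduction}

The subject of this paper is the quasilinear wave equation
\begin{equation}\label{eq:main}
  \partial_\mu\bigl(e^{f(\sigma)}\eta^{\mu\nu}\partial_\nu\phi\bigr)=0,
  \qquad \sigma=\eta^{-1}(\D\phi,\D\phi)=-\phi_t^2+\phi_x^2,
\end{equation}
on the Minkowski plane $(\Real^{1,1},\eta)$. Its solutions are the critical points of $\int F(\sigma)\,\D t\,\D x$, where $F'=e^f$.

Waves do not disperse in one space dimension, and genuine nonlinearity drives even small solutions to form shocks \cite{Lax}. Equation \eqref{eq:main}, however, satisfies the null condition, and every \emph{simple traveling wave} $\zeta(t-x)$ solves it. Abbrescia and Wong \cite{AW} proved that these waves are stable. Our purpose is to give a simpler proof of their result, whose precise form is Theorem~\ref{thm:main}.

\begin{thm}[Rough statement]
Consider a simple traveling wave of moderate decrease for which $\{t=0\}$ is acoustically spacelike. Data close to its own in a weighted $C^2$ norm launch a unique global $C^2$ solution of \eqref{eq:main}. In dynamical double null coordinates, the solution is a Lipschitz function of the data.
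\end{thm}

For small data, global existence was proved for the membrane equation by Lindblad \cite{Lindblad} and Wong \cite{Wong}, and for systems with the null condition by Luli, Yang and Yu \cite{LYY} and Zha \cite{Zha}. Traveling waves of first-order systems with linear degeneracy were studied by Liu and Qu \cite{LQ}. Cha and Shao \cite{CS} proved stability of traveling waves for a wide class of quasilinear wave systems by weighted energy estimates. They use three derivatives of the perturbation, four of the profile, and faster decay. At the $C^2$ level, the only earlier proof we know is the original one.

That proof has three stages. A semilinear wave system for $\D\phi$ is solved by a contraction argument, in which large linear terms are handled through a nilpotent structure. A further wave equation then gives $\phi$. Finally, the nonlinear geodesic equations, which again have large linear terms, are solved to control the coordinates.

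We replace these stages by one linear problem. Equation \eqref{eq:main} has Riemann invariants $r,s$, with $r=0$ on the traveling wave. In double null coordinates $(u,v)$ we have $r=r(u)$ and $s=s(v)$, so $\D\phi$ is known from the data. Only the position in spacetime of the point $(u,v)$ is unknown, and it obeys linear equations. By Lorentz invariance, the two characteristic slopes have the form
\[
  \alpha=b(rs)\,s^2,\qquad \beta=b(rs)\,r^2 .
\]
Every coefficient of the linear system contains one of
\[
  \alpha_u=b'(rs)\,r's^3,\qquad \beta_v=b'(rs)\,r^3s'.
\]
Both are small and integrable in each variable, however large $s$ is. Thus no large term arises, and we need neither a nonlinear iteration nor a local existence theorem.

The double null gauge and the norms are taken from \cite{AW}, but none of its results is used. Linearizing a $2\times2$ system by Riemann invariants and characteristic coordinates is classical; see Courant and Friedrichs \cite{CF}. For \eqref{eq:main}, the invariants appear in Babichev \cite[(23)--(24)]{Bab}, in a logarithmic form that is singular where $\sigma=0$. Up to constants they are our $\ln r^2$ and $\ln s^2$. Babichev, Gafarov, Ramazanov and Valencia-Villegas \cite[(51)]{BGRV} record the linear equation for $t$ in characteristic coordinates, and use it to exclude caustics for the membrane equation. What we add is a normalization of the invariants that is regular across $\sigma=0$ for general $f$, and the observation that it makes the linear system perturbative around a large wave.

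\section{The acoustic metric and its Riemann invariants}

\begin{assm}\label{assm:f}
The function $f$ is $C^3$ on an open interval containing $0$. We fix $m_0,M_0>0$ such that $1+2\sigma f'(\sigma)\ge M_0^{-1}$ and $|f'|,|f''|,|f'''|\le M_0$ for $|\sigma|\le m_0$.
\end{assm}

For $C^2$ functions, \eqref{eq:main} is equivalent to $g^{\mu\nu}\partial^2_{\mu\nu}\phi=0$, where
\[
  g^{\mu\nu}=\eta^{\mu\nu}+2f'(\sigma)\,\eta^{\mu\lambda}\partial_\lambda\phi\;\eta^{\nu\rho}\partial_\rho\phi
\]
is the inverse acoustic metric. Put
\[
  y=t+x,\qquad z=t-x,\qquad p=\phi_y,\qquad q=\phi_z .
\]
Then $\sigma=-4pq$ and
\[
  g^{\mu\nu}\partial^2_{\mu\nu}=-4(1+\sigma f')\,\partial_y\partial_z+8f'\,(q^2\partial_y^2+p^2\partial_z^2).
\]
For $|\sigma|\le m_0$ define
\[
  c=\sqrt{1+2\sigma f'},\qquad a=\frac{8f'}{(1+c)^2},\qquad \alpha=aq^2,\qquad \beta=ap^2 .
\]
Since $2\sigma f'=c^2-1$, we have $apq=(1-c)/(1+c)$. Therefore
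\begin{equation}\label{eq:ab}
  1-\alpha\beta=\frac{4c}{(1+c)^2}>0,\qquad 1+\alpha\beta=\frac{4(1+\sigma f')}{(1+c)^2},
\end{equation}
and so
\begin{equation}\label{eq:symbol}
  g^{\mu\nu}\partial^2_{\mu\nu}=-(1+c)^2\bigl[(1+\alpha\beta)\,\partial_y\partial_z-\alpha\,\partial_y^2-\beta\,\partial_z^2\bigr].
\end{equation}
The bracket is the principal part of both $XY$ and $YX$, where
\[
  X=\partial_z-\alpha\,\partial_y,\qquad Y=\partial_y-\beta\,\partial_z .
\]
These two vector fields are independent by \eqref{eq:ab}, and they span the null directions of $g$. The Riemann invariants are
\begin{equation}\label{eq:rs}
  r=A(\sigma)\,p,\qquad s=A(\sigma)\,q,\qquad\text{where}\quad A(\sigma)=\exp\int_0^\sigma\frac{f'}{1+c}.
\end{equation}

\begin{lem}\label{lem:riemann}
\begin{enumerate}
\item[(i)] The map $(p,q)\mapsto(r,s)$ is a bijection from $\{|\sigma|\le m_0\}$ onto $\{rs\in I\}$, where $I$ is an interval with $0$ in its interior. There are $B,b\in C^2(I)$, with $b(0)=2f'(0)$, such that
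\begin{equation}\label{eq:inverse}
  p=B(rs)\,r,\qquad q=B(rs)\,s,\qquad \alpha=b(rs)\,s^2,\qquad \beta=b(rs)\,r^2 .
\end{equation}
\item[(ii)] Let $p,q$ be any $C^1$ functions on $\Real^{1,1}$ such that $\sigma=-4pq$ lies in $[-m_0,m_0]$ and $Xr=Ys=0$. Then $p\,\D y+q\,\D z$ is the differential of a $C^2$ solution of \eqref{eq:main}.
\end{enumerate}
\end{lem}

\begin{proof}
We have $-4rs=\sigma A^2$ and
\[
  (\sigma A^2)'=A^2\Bigl(1+\frac{2\sigma f'}{1+c}\Bigr)=cA^2>0 .
\]
So $\sigma$ is a $C^2$ function of $rs$, and (i) holds with $B=1/A$ and $b=a/A^2$.

For (ii), differentiate \eqref{eq:rs} using $\D\sigma=-4(q\,\D p+p\,\D q)$ and $1+\frac{\sigma f'}{1+c}=\frac{1+c}2$. This gives
\[
  \D r=\tfrac{1+c}{2}A\,(\D p-\beta\,\D q),\qquad \D s=\tfrac{1+c}{2}A\,(\D q-\alpha\,\D p).
\]
Hence $Xr=Ys=0$ reads
\[
  p_z+\alpha\beta\,q_y-\alpha p_y-\beta q_z=0,\qquad q_y+\alpha\beta\,p_z-\alpha p_y-\beta q_z=0 .
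\]
Subtracting gives $(1-\alpha\beta)(p_z-q_y)=0$, so $p\,\D y+q\,\D z=\D\phi$ for some $\phi\in C^2$. By \eqref{eq:symbol}, either equation now says $g^{\mu\nu}\partial^2_{\mu\nu}\phi=0$.
\end{proof}

The formulas show that $m_0$ and $M_0$ control the $C^2$ norms of $A,B,b$, and bound $1-\alpha\beta$ and the distance from $0$ to $\partial I$ from below.

\begin{exa}
For the membrane equation $f=-\frac12\ln(1+\sigma)$, one finds $A=2/(1+\sqrt{1+\sigma})$ and $b\equiv-1$. The coefficients of the system \eqref{eq:linear} below then vanish identically.
\end{exa}

\section{Simple waves and statement of the main theorem}

Fix $\gamma>0$ and let $\omega(x)=(1+|x|)^{-1-\gamma}$. This weight is even, at most $1$, and integrable. For functions of one variable and of $(u,v)\in\Real^2$, respectively, we use the norms
\[
  \|h\|_k=\sup_x\sum_{j\le k}\frac{|h^{(j)}(x)|}{\omega(x)},\qquad
  \|h\|_*=\sup_{u,v}\Bigl(|h|+\frac{|h_u|}{\omega(u)}+\frac{|h_v|}{\omega(v)}\Bigr).
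\]
The simple wave $\zeta(t-x)$ has $r=p=0$ and $s=q=\zeta'(z)$, so that $\beta=0$ and $\alpha=2f'(0)\zeta'(z)^2$. Its acoustic metric has $g^{00}=\alpha-1$. The next assumption therefore says that $\{t=0\}$ is uniformly spacelike.

\begin{assm}\label{assm:zeta}
The profile $\zeta$ is $C^2$, with $\|\zeta\|_2\le M_\zeta$ and $1-2f'(0)(\zeta')^2\ge\kappa$ for some $\kappa\in(0,1]$.
\end{assm}

\begin{thm}\label{thm:main}
Under Assumptions \ref{assm:f} and \ref{assm:zeta}, there are $\bar\epsilon,C>0$, depending only on $m_0$, $M_0$, $M_\zeta$, $\gamma$ and $\kappa$, with the following property. Let $(\phi_0,\phi_1)\in C^2\times C^1$ satisfy
\[
  \epsilon:=\|\phi_0-\zeta(-\,\cdot)\|_2+\|\phi_1-\zeta'(-\,\cdot)\|_1\le\bar\epsilon .
\]
\begin{enumerate}
\item[(a)] Equation \eqref{eq:main} has exactly one solution $\phi\in C^2(\Real^{1,1})$ with $\phi(0,\cdot)=\phi_0$ and $\phi_t(0,\cdot)=\phi_1$.
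\item[(b)] The solution has global double null coordinates. That is, there is a $C^1$ diffeomorphism $(t,x)\mapsto(u,v)$ of the plane with $Xu=Yv=0$, $u(0,x)=x$, $v(0,x)=-x$ and $\partial_tv>0$.
\item[(c)] Regard $W=(\phi,\ \phi_t,\ \phi_x,\ y-u,\ z-v)$ as a function of $(u,v)$. If $\tilde W$ arises in the same way from a second such pair $(\tilde\phi_0,\tilde\phi_1)$, then
\[
  \|W-\tilde W\|_*\le C\delta,\qquad\text{where}\quad \delta=\|\phi_0-\tilde\phi_0\|_2+\|\phi_1-\tilde\phi_1\|_1 .
\]
\end{enumerate}
\end{thm}

Up to numerical factors, these are the hypotheses of the main theorem of \cite{AW}, where $v$ is called $\underline u$. The norm $\|\cdot\|_*$ is the one in which Lipschitz dependence is obtained there. For the simple wave itself $v=t-x$, so (c) contains the stability estimate
\[
  \|\phi-\zeta(v)\|_*+\|\phi_t-\zeta'(v)\|_*+\|\phi_x+\zeta'(v)\|_*\le C\epsilon .
\]

\begin{rmk}
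The constants $m_0$ and $\kappa$ enter \cite{AW} through its standing assumptions, although they are not listed in its theorem. If $f'(0)\le0$, one may take $\kappa=1$. If $f'(0)>0$, the dependence on $\kappa$ cannot be avoided. Indeed, when $\inf(1-2f'(0)(\zeta')^2)$ is small, a small multiple of $\zeta$ added to the profile makes $g^{00}$ vanish at a point of $\{t=0\}$. There the equation becomes the constraint $2g^{01}\phi_1'+g^{11}\phi_0''=0$, which an arbitrarily small change of $\phi_0''$ violates.
\end{rmk}

From now on, $C$ denotes constants depending only on $m_0,M_0,M_\zeta,\gamma,\kappa$, and $\bar\epsilon$ is small in terms of the same quantities.

\section{Initial data and gauge fixing}

We build the solution on the $(u,v)$ plane, where the initial line is $\Sigma=\{u+v=0\}$. The initial values of $p,q,\sigma$ are
\[
  p_0=\tfrac12(\phi_1+\phi_0'),\qquad q_0=\tfrac12(\phi_1-\phi_0'),\qquad \sigma_0=-4p_0q_0 .
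\]
They satisfy $\|p_0\|_1+\|q_0-\zeta'(-\,\cdot)\|_1+\|\sigma_0\|_1\le C\epsilon$. Since $r$ is to depend only on $u$, and $s$ only on $v$, we \emph{define}
\begin{equation}\label{eq:data}
  r(u)=A(\sigma_0(u))\,p_0(u),\qquad s(v)=A(\sigma_0(-v))\,q_0(-v).
\end{equation}
As $A(0)=1$, we have $\|r\|_1+\|s-\zeta'\|_1\le C\epsilon$. In particular $r(u)s(v)\in I$ for all $(u,v)$. So \eqref{eq:inverse} defines $p,q,\alpha,\beta$ as $C^1$ functions on the whole $(u,v)$ plane, and $(p,q)=(p_0(x),q_0(x))$ at the point $(x,-x)$ of $\Sigma$. From \eqref{eq:inverse} we read off
\begin{gather}
  |\alpha|\le C\omega(v),\qquad |\beta|\le C\epsilon\,\omega(u),\qquad |\alpha-2f'(0)\zeta'(v)^2|\le C\epsilon, \label{eq:size}\\
  |\alpha_u|+|\beta_v|=|b'(rs)|\,\bigl(|r's^3|+|r^3s'|\bigr)\le C\epsilon\,\omega(u)\,\omega(v). \label{eq:key}
\end{gather}

It remains to find $y$ and $z$ as functions of $(u,v)$. We want $\partial_u=PY$ and $\partial_v=QX$ for some positive functions $P$ and $Q$, together with the gauge condition of Theorem~\ref{thm:main}(b). That is, we want
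\begin{equation}\label{eq:frame}
  \D y=P\,\D u-\alpha Q\,\D v,\qquad \D z=Q\,\D v-\beta P\,\D u,\qquad (y,z)=(u,v)\ \text{ on }\Sigma .
\end{equation}
The compatibility conditions for \eqref{eq:frame} are
\begin{equation}\label{eq:compat}
  P_v+(\alpha Q)_u=Q_u+(\beta P)_v=0,\qquad\text{and}\qquad P+\alpha Q=Q+\beta P=1\ \text{ on }\Sigma .
\end{equation}
Solving the first pair for $P_v,Q_u$ and the second for $P,Q$, we obtain the equivalent linear system
\begin{equation}\label{eq:linear}
  P_v=\frac{\alpha\beta_v\,P-\alpha_u\,Q}{1-\alpha\beta},\qquad
  Q_u=\frac{\beta\alpha_u\,Q-\beta_v\,P}{1-\alpha\beta},
\end{equation}
with the following values of $P(u,-u)$ and $Q(-v,v)$:
\[
  P_0(u)=\frac{1-\alpha}{1-\alpha\beta}(u,-u),\qquad Q_0(v)=\frac{1-\beta}{1-\alpha\beta}(-v,v).
\]

\section{Jacobian bounds}

\begin{prop}\label{prop:jac}
There are continuous functions $P,Q$ with $\kappa/2\le P,Q\le C$, and a $C^1$ diffeomorphism $(u,v)\mapsto(y,z)$ of $\Real^2$, satisfying \eqref{eq:frame}.
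\end{prop}

\begin{proof}
Write $V=(P,Q)$ and $V_0=(P_0(u),Q_0(v))$. The integral form of \eqref{eq:linear} is $V=V_0+KV$, where
\[
  KV(u,v)=\left(\int_{-u}^v\frac{\alpha\beta_vP-\alpha_uQ}{1-\alpha\beta}(u,v')\,\D v',\ \ 
  \int_{-v}^u\frac{\beta\alpha_uQ-\beta_vP}{1-\alpha\beta}(u',v)\,\D u'\right).
\]
By \eqref{eq:size} and \eqref{eq:key}, the operator $K$ has norm at most $C\epsilon\le\frac12$ on the bounded continuous maps $\Real^2\to\Real^2$. Hence
\[
  V=\sum_{n\ge0}K^nV_0
\]
is a solution, with $|V|\le C$ and $|V-V_0|\le C\epsilon$. By \eqref{eq:size} and Assumption~\ref{assm:zeta}, both $P_0$ and $Q_0$ are at least $\kappa-C\epsilon$. Thus $P,Q\ge\kappa/2$.

The integral equation shows that $P_v$ and $Q_u$ exist, are continuous, and satisfy \eqref{eq:linear}. So \eqref{eq:compat} holds. Define
\begin{equation}\label{eq:yz}
  y=u-\int_{-u}^v(\alpha Q)(u,v')\,\D v',\qquad z=v-\int_{-v}^u(\beta P)(u',v)\,\D u' .
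\end{equation}
Then $y_v=-\alpha Q$. Differentiating under the integral sign and using \eqref{eq:compat} gives
\begin{equation}\label{eq:yu}
  y_u=1-(\alpha Q)(u,-u)+\int_{-u}^vP_v(u,v')\,\D v'=P .
\end{equation}
The computation for $z$ is symmetric, and \eqref{eq:frame} follows.

The Jacobian determinant of $(u,v)\mapsto(y,z)$ is $(1-\alpha\beta)PQ>0$. By \eqref{eq:size} and \eqref{eq:yz}, the map stays within bounded distance of the identity, so it is proper. A proper local diffeomorphism of $\Real^2$ is a covering map, and hence a diffeomorphism.
\end{proof}

\section{Conclusion}

We now prove Theorem~\ref{thm:main}.

\subsection{Existence}

Use the diffeomorphism of Proposition~\ref{prop:jac} to regard $p,q$ as $C^1$ functions of $(y,z)$. By \eqref{eq:frame} we have $\partial_u=PY$ and $\partial_v=QX$, so $Xu=Yv=0$. Since $r=r(u)$ and $s=s(v)$, also $Xr=Ys=0$. Lemma~\ref{lem:riemann} now provides a global $C^2$ solution with $\D\phi=p\,\D y+q\,\D z$.

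The line $\Sigma$ is mapped onto $\{t=0\}$, with $u=x$ and $v=-x$. There $\phi_t=p_0+q_0=\phi_1$ and $\phi_x=p_0-q_0=\phi_0'$, so after adding a constant, $\phi$ takes the prescribed data. Finally, $Yv=0$ and $Xv=1/Q$ give
\[
  \partial_tv=v_y+v_z=\frac{1+\beta}{(1-\alpha\beta)Q}>0 .
\]
This proves (b) and the existence part of (a).

\subsection{Uniqueness}

Let $\hat\phi$ be any $C^2$ solution with the same data, with inverse acoustic metric $\hat g^{\mu\nu}$, and put $\chi=\hat\phi-\phi$. We keep the vector fields $X,Y$ and the coordinates $(u,v)$ of $\phi$. Fix a triangle
\[
  \Delta=\{u\le u_0,\ v\le v_0,\ u+v\ge0\}.
\]
On this compact set,
\[
  g^{\mu\nu}\partial^2_{\mu\nu}\chi=(g^{\mu\nu}-\hat g^{\mu\nu})\,\partial^2_{\mu\nu}\hat\phi=O(|\D\chi|).
\]
By \eqref{eq:symbol}, and because $X,Y$ have $C^1$ coefficients, $XY\chi$ and $YX\chi$ are $O(|\D\chi|)$ as well. As $X,Y$ form a frame, there is a constant $C_\Delta$ such that
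\[
  |\partial_v(Y\chi)|+|\partial_u(X\chi)|\le C_\Delta\bigl(|X\chi|+|Y\chi|\bigr)\quad\text{on }\Delta .
\]
Let $m(\tau)$ be the maximum of $|X\chi|+|Y\chi|$ on $\Delta\cap\{u+v=\tau\}$. Integrating from $\Sigma$, where $\D\chi=0$, gives $m(\tau)\le2C_\Delta\int_0^\tau m$. By Gr\"onwall's inequality, $m=0$. These triangles cover $\{u+v\ge0\}$, and the half-plane $\{u+v\le0\}$ is treated in the same way. Hence $\D\chi=0$ everywhere, and $\chi=0$.

\subsection{Lipschitz dependence}

Let $h$ be a function of $(u,v)$ constructed from the data, and let $\varpi$ be a weight. Write $h\in[\varpi]$ if
\[
  |h|\le C\varpi\qquad\text{and}\qquad|h-\tilde h|\le C\delta\,\varpi
\]
for any two pairs of data allowed in the theorem. These classes are closed under sums, and $[\varpi_1]\cdot[\varpi_2]\subset[\varpi_1\varpi_2]$. A bounded Lipschitz function of an element of $[1]$ is again in $[1]$. Integration in $v$ from $\Sigma$ maps $[\omega(v)]$ to $[1]$ and $[\omega(u)\omega(v)]$ to $[\omega(u)]$, and symmetrically for integration in $u$. It suffices to show that each component $h$ of $W$ satisfies
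\begin{equation}\label{eq:goal}
  h\in[1],\qquad h_u\in[\omega(u)],\qquad h_v\in[\omega(v)].
\end{equation}

Since $A$ and $A'$ are Lipschitz, \eqref{eq:data} gives $r,r'\in[\omega(u)]$ and $s,s'\in[\omega(v)]$. The quantities $B,B',b,b'$ and $(1-\alpha\beta)^{-1}$ are bounded Lipschitz functions of $rs$. So \eqref{eq:inverse} gives
\[
  p,\ p_u,\ q_u,\ \beta\in[\omega(u)],\qquad q,\ q_v,\ p_v,\ \alpha\in[\omega(v)],\qquad \alpha_u,\ \beta_v\in[\omega(u)\omega(v)].
\]
This proves \eqref{eq:goal} for $\phi_t=p+q$ and $\phi_x=p-q$. It also shows that $V_0\in[1]$ and $\|K-\tilde K\|\le C\delta$. The identity
\[
  V-\tilde V=(1-K)^{-1}\bigl(V_0-\tilde V_0+(K-\tilde K)\tilde V\bigr)
\]
then yields $P,Q\in[1]$. By \eqref{eq:linear}, we get $P_v,Q_u\in[\omega(u)\omega(v)]$.

For $y-u$, the three claims in \eqref{eq:goal} now follow from \eqref{eq:yz}, from \eqref{eq:yu}, and from $y_v=-\alpha Q$. In the second we use that $\omega$ is even. The case of $z-v$ is symmetric. For $\phi$, they follow from
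\[
  \phi_u=P(p-\beta q),\qquad \phi_v=Q(q-\alpha p),\qquad \phi=\phi_0(u)+\int_{-u}^v\phi_v(u,v')\,\D v' .
\]
This proves (c) and completes the proof of Theorem~\ref{thm:main}. \qed

\begin{rmk}
The geodesic vector fields estimated in \cite{AW} are the $g$-gradients of $u$ and $v$. By \eqref{eq:symbol} they equal $-(1+c)^2X/(2P)$ and $-(1+c)^2Y/(2Q)$. Their rectangular components are therefore in $[1]$, and in particular they stay within $C\epsilon$ of those of the simple wave.
\end{rmk}

\begin{rmk}
For (a) and (b), finite energy can replace moderate decrease. Suppose that $p_0$ and $q_0$ have $C^1$ and $L^2$ norms at most $M$, that $1-2f'(0)q_0^2\ge\kappa$, and that $\epsilon:=\|p_0\|_{C^1}$ is small in terms of $m_0,M_0,M,\kappa$. Then $|\alpha|\le Cs^2$, $|\beta|\le Cr^2$, and
\[
  |\alpha_u|+|\alpha\beta_v|\le C\epsilon\,s(v)^2,\qquad |\beta_v|+|\beta\alpha_u|\le C\epsilon\,r(u)^2 .
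\]
So $\|K\|\le C\epsilon$, and the integrals in \eqref{eq:yz} are bounded. The weight $\omega$ served no other purpose in the proofs of (a) and (b), which go through with $q_0(-v)$ in place of $\zeta'(v)$.
\end{rmk}

\end{document}
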